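# Perfect Sampling of Weighted Colorings down to the Degree Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each vertex $v$ of a graph independently draws a color from its own distribution $p_v$, and that we condition on the coloring being proper. We give a randomized algorithm whose output has *exactly* this conditional distribution. It runs in expected polynomial time whenever $1/\max_c p_v(c)$ exceeds $\deg(v)$ by an inverse polynomial at every vertex. Nothing else is assumed about the graph or the distributions. Unless $\mathrm{NP}=\mathrm{RP}$, the threshold $\deg(v)$ cannot be lowered to $\deg(v)-1$ with equality allowed. The result extends to the antiferromagnetic Potts model with arbitrary edge strengths and external fields.

The proof builds on Mizgerd's recent analysis of tree flips for uniform colorings. We run these flips on random lists and a random subgraph, redrawn at every step. The random instances need not satisfy the degree condition. Our main inequality shows that it suffices for the condition to hold on average, with no loss in the spectral gap.

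## 1 Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and maximum degree $\Delta$, and let $k\ge2$. We are given a weight $\lambda_v(c)\in[0,1]$ for every vertex $v$ and color $c\in[k]$, and a strength $w_e\in[0,1]$ for every edge $e$. The goal is to generate $\chi:V\to[k]$ from the distribution

$$
\mu(\chi)=\frac1Z\prod_{v\in V}\lambda_v(\chi(v))\prod_{uv\in E}\bigl(1-w_{uv}\mathbf 1[\chi(u)=\chi(v)]\bigr).
$$

This is the antiferromagnetic Potts model with external fields. If every $w_e$ is $1$, then $\mu$ is supported on proper colorings. If the weights are moreover $0$ or $1$, then $\mu$ is uniform on list colorings.

The quantity that plays the role of $k-\Delta$ is the *slack*

$$
s_v=\sum_{c\in[k]}\lambda_v(c)-\sum_{e\ni v}w_e,\qquad s=\min_v s_v .
$$

For the problem in the abstract we take $\lambda_v=p_v/\max_c p_v(c)$ and $w_e=1$. This gives $s_v=1/\max_c p_v(c)-\deg(v)$.

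Most earlier work concerns approximate sampling of uniform colorings. Jerrum [Jer95] handled $k>2\Delta$, Vigoda [Vig00] reached $k>11\Delta/6$, and Carlson and Vigoda [CV25] reached $1.809\Delta$ for large $\Delta$. In 2026, Yang [Yan26] lowered the ratio to any constant above $1+1/e$ for large $\Delta$. Boban et al. [BCF+26] obtained optimal mixing for $k\ge(1+\delta)\Delta$ and large $\Delta$, with versions for list colorings and for the Potts model without fields. Mizgerd [Miz26] proved polynomial mixing for all $k\ge\Delta+2$, and reports an independent proof by Shao and Shi. In the other direction, Galanis, Štefankovič and Vigoda [GŠV15] showed that for even $k$ with $4\le k<\Delta$ there is no FPRAS for counting colorings unless $\mathrm{NP}=\mathrm{RP}$.

Less is known with weights. Jerrum's coupling still applies when $\max_c p_v(c)<1/(2\Delta)$. Weights close to $1$ are used by Kuchukova, Perkins and Povill [KPP26] to control the sizes of the color classes. We know of no earlier result for arbitrary weights near the degree threshold.

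### 1.1 Perfect sampling

A perfect sampler makes no error in its output distribution, although its running time is random. Huber [Hub98] combined bounding chains with the coupling from the past of Propp and Wilson [PW96] to sample uniform colorings for $k>\Delta^2+2\Delta$. Bhandari and Chakraborty [BC20] obtained the first linear bound, $k>3\Delta$, and asked whether $2\Delta$ could be reached. Later bounding chains work with $(8/3+o(1))\Delta$ colors [JSS21] and $(5/2+o(1))\Delta$ colors [DLYZ25].

Göbel, Liu, Manurangsi and Pappik [GLMP24] took a different route. They convert a known spectral gap into a perfect sampler by performing an expensive correction with very small probability. Combined with [Miz26], this gives perfect sampling of uniform colorings for $k\ge\Delta+2$. We use the same conversion, so our task is to find a rapidly mixing chain for arbitrary weights.

### 1.2 Our contribution

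All weights and strengths are rational. Let $N\ge nk+|E|$ be the length of the input in bits.

**Theorem 1.1 (Main result).** *There is a randomized algorithm,* WeightedSampler, *that takes any instance with $s>0$ and returns a coloring with distribution exactly $\mu$. It uses fair coins and runs in expected time $\widetilde O(k^2N^2/s)$. Moreover, $Z$ can be approximated within a factor $1\pm\eta$, with probability at least $3/4$, in time $\mathrm{poly}(N,1/s,1/\eta)$.*

For example, the theorem applies on every graph whenever no color has probability more than $1/(\deg(v)+1)$ under $p_v$. By [GŠV15], approximate counting is hard already at $s=-1$. Let $\Omega$ denote the support of $\mu$. The theorem follows from the next lemma.

**Lemma 1.2.** *If $s>0$, there is a Markov chain $P$ on $\Omega$ with the following properties.*

*(a) A state of $\Omega$ can be found, and a step of $P$ can be simulated exactly, in expected time $\widetilde O(N)$. The entries of $P$ have a common denominator of $O(N)$ bits and can be computed in time $2^{O(N)}$.*

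*(b) $P$ is irreducible, is reversible with respect to $\mu$, and has no negative eigenvalue.*

*(c) The spectral gap of $P$ is at least $s/(k(k-1))$.*

Our chain attains the bound in (c) on a single vertex.

Fix a large absolute constant $C$. Put $\varepsilon=2^{-CN}$ and $t=\lceil (C+2)Nk^2/s\rceil$. The following algorithm is the correction scheme of [GLMP24].

> **Algorithm 1: WeightedSampler**
>
> 1. Find some $\chi_0\in\Omega$.
> 2. Run $P$ for $t$ steps from $\chi_0$, and call the result $\chi$.
> 3. With probability $1-2\varepsilon$, output $\chi$ and stop.
> 4. Otherwise compute $h(\chi)=(1-\varepsilon)\mu(\chi)/P^t(\chi_0,\chi)$ by brute force. With probability $(h(\chi)-1+2\varepsilon)/(2\varepsilon)$, output $\chi$ and stop.
> 5. Return to step 2.

*Proof of Theorem 1.1.* Every coloring in $\Omega$ has weight at least $2^{-N}$, and $Z\le k^n\le2^N$. Thus $\mu(\chi)\ge2^{-2N}$ on $\Omega$. By Lemma 1.2 and the spectral decomposition of $P$,

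$$
\left|\frac{P^t(\chi_0,\chi)}{\mu(\chi)}-1\right|\le 2^{2N}e^{-st/k^2}\le\varepsilon .
$$

Hence $1-2\varepsilon\le h(\chi)\le1$, and step 4 is well defined. One round outputs $\chi$ with probability $P^t(\chi_0,\chi)h(\chi)=(1-\varepsilon)\mu(\chi)$. The output therefore has distribution $\mu$, and the expected number of rounds is at most two. The cost of a round is computed in Section 2.5.

For counting, consider fixing the color of $v$ to $c$. This amounts to deleting $v$ and multiplying $\lambda_u(c)$ by $1-w_{uv}$ at each neighbor $u$. The slack of $u$ increases by $w_{uv}(1-\lambda_u(c))\ge0$, so the sampler still applies. We now use the standard reduction [JVV86]. Fix the vertices one at a time, each to a color that sampling shows to have marginal probability at least $1/(2k)$. Estimate these marginals to relative error $\eta/(4n)$. The weight of the final coloring divided by the product of the marginals is $Z$. ∎

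**The key ideas.** Keep color $c$ in the list of $v$ with probability $\lambda_v(c)$, and keep edge $e$ with probability $w_e$. This writes $\mu$ as a mixture of uniform distributions on list colorings, as in the constructions of Edwards and Sokal [ES88] and Wang, Swendsen and Kotecký [WSK89]. Our chain draws such an environment conditionally on the current coloring. It then makes one step of Mizgerd's *tree dynamics*, which exchanges two colors on some components that are trees.

A mixing theorem for list colorings does not apply to these environments. When $s$ is small, a constant fraction of the vertices may receive fewer colors than neighbors. We therefore work with the averaged generator $L=\sum_\alpha L_\alpha$, where $\alpha$ ranges over pairs of colors. Following [Miz26], we expand $\|Lf\|^2$ and group the cross terms by triples of colors.

Two new ingredients make this work.

- Given the coloring, different pairs of colors read disjoint parts of the environment. Averaging therefore preserves the cross terms exactly, and Mizgerd's three-color inequality applies to them.
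- Averaging decreases each diagonal term $\|L_\alpha f\|^2$ by a variance. Lemma 2.3 bounds this variance one bit at a time. The resulting bound supplies exactly the part of the slack that the cross terms leave out.

### Organisation of this paper

Section 2.1 defines the chain. Sections 2.2 and 2.3 bound the cross terms and the diagonal terms. Section 2.4 proves irreducibility, and Section 2.5 completes the proof of Lemma 1.2. Section 3 describes what remains open.

## 2 The chain $P$ and its spectral gap

### 2.1 Environments and updates

An *environment* $\omega$ consists of a bit $\omega_{v,c}$ for each vertex and color, and a bit $\omega_e$ for each edge. Color $c$ is *allowed* at $v$ if $\omega_{v,c}=1$. Edge $e$ is *present* if $\omega_e=1$. We write $\chi\sim\omega$ if $\chi$ uses only allowed colors and no present edge is monochromatic.

Let $\pi$ be the distribution under which the bits are independent, with means $\lambda_v(c)$ and $w_e$. Throughout, $\mathbb E$ refers to the joint distribution

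$$
\Pr(\chi,\omega)=\pi(\omega)\,\mathbf 1[\chi\sim\omega]/Z. \tag{1}
$$

The marginal distribution of $\chi$ is $\mu$. Given $\omega$, the coloring is uniform subject to $\chi\sim\omega$. Given $\chi$, the bits $\omega_{v,\chi(v)}$ are $1$ and the monochromatic edges are absent. All other bits remain independent with their original means.

Let $\alpha=\{a,b\}$ be a pair of colors. An *$\alpha$-component* is a connected component of the graph of present edges on $\chi^{-1}(\alpha)$. It is *free* if it is a tree and both $a$ and $b$ are allowed at all its vertices. To *flip* it is to exchange $a$ and $b$ on it. Flipping a free component preserves the relation $\chi\sim\omega$ and the collection of free $\alpha$-components.

> **Algorithm 2: one step of $P$ from $\chi$**
>
> 1. Draw $\omega$ from its conditional distribution given $\chi$.
> 2. Draw a uniform pair $\alpha$, and an integer $R\in[n]$ with $\Pr[R\ge j]=1/j$ for $j\in[n]$.
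> 3. Flip each free $\alpha$-component of size at most $R$ independently with probability $1/2$.

Fix $\omega$ and $\alpha$. The colorings $\chi\sim\omega$ split into *fibers*, where two colorings lie in the same fiber if they differ by flips of free $\alpha$-components. A fiber is a Boolean cube with one sign $\xi_T$ for each free component $T$. For a set $S$ of free components, put

$$
\xi_S=\prod_{T\in S}\xi_T,\qquad \rho(S)=\max_{T\in S}\frac1{|T|},\qquad \rho(\emptyset)=0 .
$$

Order the subsets of $V$ by increasing size, breaking ties in a fixed way. Let $\Pi^\omega_{\alpha,T}$ be the orthogonal projection that keeps, on each fiber, the characters $\xi_S$ for which $T$ is the first member of $S$. It is zero on fibers where $T$ is not a free component. For $f:\Omega\to\mathbb R$, define

$$
L^\omega_\alpha=\sum_T\frac{\Pi^\omega_{\alpha,T}}{|T|},\qquad
L_\alpha f(\chi)=\mathbb E\bigl[L^\omega_\alpha f(\chi)\mid\chi\bigr],\qquad
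L=\sum_\alpha L_\alpha .
$$

We set $f=0$ outside $\Omega$ when needed. Norms and inner products are taken in $L^2(\mu)$.

The operator $L_\alpha^\omega$ multiplies $\xi_S$ by $\rho(S)$. Step 3 annihilates $\xi_S$ if $S$ has a member of size at most $R$, which happens with probability $\rho(S)$. Otherwise it fixes $\xi_S$. Therefore

$$
P=I-\binom k2^{-1}L. \tag{2}
$$

Since $\langle g,L_\alpha f\rangle=\mathbb E[g\,L^\omega_\alpha f]$, each $L_\alpha$ is self-adjoint and satisfies $0\preceq L_\alpha\preceq I$.

Fix $f$, and define the random variables

$$
Y_{\alpha,v}=\sum_{T\ni v}\frac{\bigl(\Pi^\omega_{\alpha,T}f(\chi)\bigr)^2}{|T|^2}.
$$

Each $T$ appears for $|T|$ choices of $v$, so

$$
\sum_v\mathbb E\,Y_{\alpha,v}=\langle f,L_\alpha f\rangle. \tag{3}
$$

Let $\mathcal B_\alpha(\chi)$ consist of the bits $\omega_{v,c}$ with $\{\chi(v),c\}=\alpha$ and the bits $\omega_{uv}$ with $\{\chi(u),\chi(v)\}=\alpha$. Given $\chi$, these bits determine the free $\alpha$-components. We record two consequences.

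**[I1]** Given $\chi$, the values $\Pi^\omega_{\alpha,T}f(\chi)$, $L^\omega_\alpha f(\chi)$ and $Y_{\alpha,v}$ depend only on $\mathcal B_\alpha(\chi)$.

**[I2]** The sets $\mathcal B_\alpha(\chi)$ for different $\alpha$ are disjoint, and hence independent given $\chi$.

Finally, for $\alpha=\{a,b\}$ let

$$
s_{\alpha,v}(\chi)=\lambda_v(a)+\lambda_v(b)-\sum_{u:\ uv\in E,\ \chi(u)\in\alpha}w_{uv}.
$$

This is the part of the slack at $v$ that involves the colors in $\alpha$. It may be negative.

### 2.2 Cross terms

We use one result of Mizgerd. It has no hypothesis on the degrees.

**Claim 2.1** ([Miz26, Lemma 2.2]). *Let $H$ be a 3-colorable graph with an arbitrary set of marked vertices. Give its proper 3-colorings the uniform distribution. Call a two-color component free if it is a tree with no marked vertex, and define $\Pi_{\alpha,T}$ as above. Let $\partial T$ be the set of edges leaving $T$. Then every real function $g$ of the coloring satisfies*

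$$
\mathbb E_H\Bigl(\sum_{\alpha,T}\frac{\Pi_{\alpha,T}\,g}{|T|}\Bigr)^2\ \ge\ \sum_{\alpha,T}\frac{|T|+2-|\partial T|}{2|T|^2}\,\mathbb E_H(\Pi_{\alpha,T}\,g)^2 .
$$

In the notation of [Miz26], $\mathbb E_H(\Pi_{\alpha,T}g)^2$ is the expected sum of $\hat g_\alpha(S)^2$ over supports $S$ whose smallest unmarked tree is $T$.

**Lemma 2.2.** *Summing over ordered pairs $\alpha\neq\beta$,*

$$
\sum_{\alpha\ne\beta}\langle L_\alpha f,L_\beta f\rangle\ \ge\ \frac12\sum_{\alpha,v}\mathbb E\bigl[(s_v-s_{\alpha,v})\,Y_{\alpha,v}\bigr].
$$

*Proof.* By [I1] and [I2], for $\alpha\ne\beta$ we have

$$
\langle L_\alpha f,L_\beta f\rangle=\mathbb E\bigl[L^\omega_\alpha f\cdot L^\omega_\beta f\bigr].
$$

If $\alpha$ and $\beta$ are disjoint, flips for one pair do not affect the components of the other. Then $L^\omega_\alpha$ and $L^\omega_\beta$ are commuting positive semidefinite operators, so this term is nonnegative. Every other pair $\alpha\ne\beta$ lies in a unique triple of colors $\Gamma$.

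Fix $\Gamma$. Condition on $\omega$, on the set $\chi^{-1}(\Gamma)$, and on the colors outside this set. Let $H$ be the graph of present edges on $\chi^{-1}(\Gamma)$, together with a triangle of marked vertices $z_c$ for $c\in\Gamma$. Join $v$ to $z_c$ whenever $\omega_{v,c}=0$.

The conditional distribution of $\chi$ is uniform on those proper 3-colorings of $H$ in which each $z_c$ has color $c$. They form one of six classes of equal size, and flips of unmarked trees preserve the class. In this class, the unmarked tree components are exactly our free components. Let $g=f$ on this class and $g=0$ on the other five.

Suppose that $\Gamma=\alpha\cup\{c\}$ and that $T$ is a free $\alpha$-component. Every edge leaving $T$ ends at $z_c$ or at another vertex of color $c$. Hence

$$
|T|-|\partial T|=\sum_{v\in T}\Bigl(\omega_{v,c}-\sum_{u:\ uv\in E,\ \chi(u)=c}\omega_{uv}\Bigr).
$$

Apply Claim 2.1 and expand its left side. By orthogonality, the three diagonal terms sum to $\sum_{\alpha,T}\mathbb E_H(\Pi_{\alpha,T}g)^2/|T|^2$. They cancel the $+2$ on the right side. Removing the conditioning, and writing $c$ for the color in $\Gamma\setminus\alpha$, we obtain

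$$
\sum_{\substack{\alpha,\beta\subset\Gamma\\ \alpha\ne\beta}}\langle L_\alpha f,L_\beta f\rangle\ \ge\ \frac12\sum_{\alpha\subset\Gamma}\sum_v\mathbb E\Bigl[\Bigl(\omega_{v,c}-\sum_{u:\ uv\in E,\ \chi(u)=c}\omega_{uv}\Bigr)Y_{\alpha,v}\Bigr].
$$

The variable $Y_{\alpha,v}$ vanishes unless $\chi(v)\in\alpha$. In that case the bits in the parentheses are not forced by $\chi$, and they lie outside $\mathcal B_\alpha(\chi)$. By [I1] we may replace them with their means $\lambda_v(c)$ and $w_{uv}$. After this replacement, the sum of the parentheses over $c\notin\alpha$ is $s_v-s_{\alpha,v}$. Summing over $\Gamma$ proves the lemma. ∎

### 2.3 Diagonal terms

**Lemma 2.3.** *For every pair $\alpha$,*

$$
\|L_\alpha f\|^2\ \ge\ \frac12\sum_v\mathbb E\bigl[s_{\alpha,v}\,Y_{\alpha,v}\bigr].
$$

Fix $\alpha=\{a,b\}$, and abbreviate $X=L^\omega_\alpha f(\chi)$ and $Y_v=Y_{\alpha,v}$. For an edge $e$, let $J_e$ indicate that both its endpoints have colors in $\alpha$. If $e=uv$ and $J_e\omega_e=1$, then $Y_u=Y_v$. A tree has one more vertex than it has edges, so orthogonality gives

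$$
\mathbb E X^2=\sum_T\frac{\mathbb E(\Pi^\omega_{\alpha,T}f)^2}{|T|^2}
=\sum_v\mathbb E\,Y_v-\sum_{e=uv}\mathbb E[J_e\omega_eY_u]. \tag{4}
$$

We have $\|L_\alpha f\|^2=\mathbb EX^2-\mathbb E\operatorname{Var}(X\mid\chi)$. For a bit $\omega_i\in\mathcal B_\alpha(\chi)$ with mean $m_i$, let $D_i$ be the difference between the values of $X$ under the two settings of that bit. Both settings are compatible with $\chi$, and $D_i$ does not depend on $\omega_i$. The Efron–Stein inequality [ES81] gives

$$
\operatorname{Var}(X\mid\chi)\ \le\ \sum_i m_i(1-m_i)\,\mathbb E[D_i^2\mid\chi]
=\sum_i\mathbb E\bigl[(1-m_i)\,\omega_iD_i^2\mid\chi\bigr].
$$

Take expectations. Let $\ell_v$ be the contribution of the bit at vertex $v$, and $\ell_e$ the contribution of the bit at edge $e$. Then

$$
\|L_\alpha f\|^2\ \ge\ \mathbb EX^2-\sum_v\ell_v-\sum_e\ell_e. \tag{5}
$$

Several of the cases below have the following form.

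**Claim 2.4.** *Let $F$ be a fiber, $T$ one of its free components, and $v\in T$. Let $D(\chi)$ be the change in $X$ when $T$ is removed from the collection of free components and the others are retained. Then $D^2$ does not depend on $\xi_T$, and $\sum_{F}D^2\le\sum_{F}Y_v$.*

*Proof.* Up to sign, $D$ is obtained from $f$ by multiplying $\xi_S$ by $\rho(S)-\rho(S\setminus\{T\})$. This multiplier lies in $[0,1/|T|]$, and it vanishes unless $T$ is the first member of $S$. Thus $D$ is odd in $\xi_T$, and the inequality follows from Parseval's identity. ∎

#### 2.3.1 Vertex bits

We show that

$$
\ell_v\ \le\ \Bigl(1-\frac{\lambda_v(a)+\lambda_v(b)}2\Bigr)\mathbb E\,Y_v. \tag{6}
$$

Only pairs $(\chi,\omega)$ with $\chi(v)\in\alpha$ and $\omega_{v,a}=\omega_{v,b}=1$ contribute to $\ell_v$. These pairs form a union of fibers. Fix one of them, and let $T$ be the component of $v$.

If $T$ is not free, then switching the bit off changes nothing. If $T$ is free, then switching it off has the effect described in Claim 2.4. The factor $1-m_i$ equals $1-\lambda_v(b)$ for one value of $\xi_T$ and $1-\lambda_v(a)$ for the other. Since $D_i^2$ does not depend on $\xi_T$, we may replace this factor by its average. Claim 2.4 now gives (6).

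#### 2.3.2 Edge bits

For $e=uv$ we show that

$$
\ell_e+\mathbb E[J_e\omega_eY_u]\ \le\ \frac{w_e}2\,\mathbb E\bigl[J_e(Y_u+Y_v)\bigr]. \tag{7}
$$

Here $\ell_e=(1-w_e)\,\mathbb E[J_e\omega_eD_e^2]$. Move the part of the right side with $\omega_e=1$ to the left. Then (7) becomes

$$
(1-w_e)\,\mathbb E\bigl[J_e\omega_e(D_e^2+Y_u)\bigr]\ \le\ \frac{w_e}2\,\mathbb E\bigl[J_e(1-\omega_e)(Y_u+Y_v)\bigr].
$$

Fix all other bits. Let $\omega^0$ and $\omega^1$ be the environments with $e$ absent and present, and use the same superscripts on $Y$. We have $\chi\sim\omega^1$ if and only if $\chi\sim\omega^0$ and $\chi(u)\ne\chi(v)$. By (1), both sides of the last display carry the factor $w_e(1-w_e)$. It therefore suffices to prove, for each fiber $F$ of $\omega^0$ on which $J_e=1$, that

$$
\sum_{\chi\in F:\ \chi(u)\ne\chi(v)}\bigl(D_e^2+Y_u^1\bigr)\ \le\ \frac12\sum_{\chi\in F}\bigl(Y^0_u+Y^0_v\bigr). \tag{8}
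$$

Let $U$ and $W$ be the components of $u$ and $v$ in $\omega^0$.

*Case 1: neither is free.* Adding $e$ does not change the free components, so the left side of (8) is zero.

*Case 2: $U=W$ is free.* Adding $e$ creates a cycle in $U$. Thus $Y_u^1=0$, and Claim 2.4 bounds the left side by $\sum_FY^0_u$. This equals the right side, because $Y_u^0=Y_v^0$.

*Case 3: exactly one is free, say $U$.* After adding $e$, the component $U\cup W$ is not free. Again $Y^1_u=0$ and Claim 2.4 applies. The color of $v$ is constant on $F$, so the condition $\chi(u)\neq\chi(v)$ selects one value of $\xi_U$. Hence the left side is at most $\frac12\sum_FY_u^0$.

*Case 4: $U\ne W$ and both are free.* Adding $e$ merges them into one free component. Choose their signs $\xi,\xi'$ so that $\chi(u)\ne\chi(v)$ exactly when $\xi=\xi'$. Write

$$
f=\sum_S\bigl(A_S+B_S\,\xi+C_S\,\xi'+Q_S\,\xi\xi'\bigr)\xi_S ,
$$

where $S$ ranges over sets of the other free components. Divide (8) by $|F|/2$. Its left side becomes an average over the subcube $\xi=\xi'$, and its right side becomes an average over $F$. By Parseval's identity, we may compare the contributions of each $S$ separately.

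Fix $S$ and drop the subscript. Put

$$
r=\rho(S),\qquad x=\frac1{|U|},\qquad y=\frac1{|W|},\qquad z=\frac1{|U|+|W|}.
$$

Let $\bar x=\max(x,r)$, and define $\bar y$ and $\bar z$ likewise. On the subcube $\xi=\xi'$, the coefficient of $\xi_S$ in $X$ is

$$
\begin{aligned}
&rA+\max(\bar x,\bar y)\,Q+(\bar xB+\bar yC)\,\xi &&\text{in }\omega^0,\\
&r(A+Q)+\bar z\,(B+C)\,\xi &&\text{in }\omega^1 .
\end{aligned}
$$

The merged component can precede every member of $S$ only if $z\ge r$. So the contribution of $S$ to the left side is at most

$$
\bigl(\max(\bar x,\bar y)-r\bigr)^2Q^2+\bigl((\bar x-\bar z)B+(\bar y-\bar z)C\bigr)^2+\mathbf 1[z\ge r]\,z^2(B+C)^2. \tag{9}
$$

Its contribution to the right side is at least

$$
\mathbf 1[\max(x,y)>r]\max(x,y)^2Q^2+\mathbf 1[x>r]\,x^2B^2+\mathbf 1[y>r]\,y^2C^2. \tag{10}
$$

The coefficient of $Q^2$ in (9) is at most its coefficient in (10). For the other terms we use the identity $z/x+z/y=1$, which can also be written as $(x-z)(y-z)=z^2$.

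If $z\ge r$, then $x,y>r$ and all the bars can be dropped. The required inequality follows from

$$
x^2B^2+y^2C^2-\bigl((x-z)B+(y-z)C\bigr)^2-z^2(B+C)^2
=2z\bigl(\sqrt{x-z}\,B-\sqrt{y-z}\,C\bigr)^2 .
$$

If $z<r$, put $\theta=\max(0,1-r/x)$ and $\theta'=\max(0,1-r/y)$. Then

$$
\theta+\theta'\le(1-z/x)+(1-z/y)=1 .
$$

The remaining part of (9) is $(\theta xB+\theta' yC)^2$. By the Cauchy–Schwarz inequality it is at most $\theta x^2B^2+\theta'y^2C^2$. Since $\theta\le\mathbf 1[x>r]$ and $\theta'\le\mathbf 1[y>r]$, this is at most the remaining part of (10). This proves (8), and hence (7).

*Proof of Lemma 2.3.* Substitute (4), (6) and (7) into (5):

$$
\|L_\alpha f\|^2\ \ge\ \sum_v\frac{\lambda_v(a)+\lambda_v(b)}2\,\mathbb E\,Y_v-\sum_{e=uv}\frac{w_e}2\,\mathbb E\bigl[J_e(Y_u+Y_v)\bigr].
$$

Since $Y_v=0$ unless $\chi(v)\in\alpha$, the right side equals $\frac12\sum_v\mathbb E[s_{\alpha,v}Y_v]$. ∎

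### 2.4 Irreducibility

Let $\omega^*$ be the environment that allows all colors of positive weight and contains only the edges of strength $1$. Then $\Omega=\{\chi:\chi\sim\omega^*\}$, and $\omega^*$ has positive probability given any $\chi\in\Omega$. Because $s_v>0$, each vertex has more allowed colors than present edges in $\omega^*$. In particular, greedy coloring finds a state of $\Omega$.

The chain can flip any single free component of $\omega^*$. Irreducibility therefore follows from the next lemma, whose proof is the classical induction for Kempe changes [LM81].

**Lemma 2.5.** *Suppose that every vertex of a graph has more allowed colors than neighbors. Then any two proper colorings with allowed colors are connected by flips of free components.*

*Proof.* We use induction on the number of vertices. Delete a vertex $v$, and connect the restrictions of the two colorings. We lift each flip in this sequence to the whole graph.

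Consider the flip of a free $\{a,b\}$-component $T$. It can be performed unchanged unless $v$ has one of these colors, say $a$, and has a neighbor in $T$. That neighbor has color $b$.

If $b$ is allowed at $v$ and no other neighbor has color $b$, then $T\cup\{v\}$ is a free component, and we flip it.

Otherwise the neighbors of $v$ use at most $\deg(v)-1$ of its allowed colors. So some allowed color $c\notin\{a,b\}$ appears on no neighbor. We flip the free $\{a,c\}$-component $\{v\}$, and then flip $T$.

At the end the two colorings differ at most at $v$, and a flip of $\{v\}$ makes them equal. ∎

### 2.5 Proof of Lemma 1.2 and running time analysis of Algorithm 1

(a) A state is found greedily, as in Section 2.4. A step of Algorithm 2 tosses $O(N)$ coins with rational biases and computes connected components. Each coin is simulated exactly by comparing fair bits with the binary expansion of its bias. The expected time is $\widetilde O(N)$.

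The transition probabilities can be computed by enumerating the $2^{O(N)}$ possible random choices. A common denominator is the product of the input denominators with $2^n\binom k2\operatorname{lcm}(1,\dots,n)$, which has $O(N)$ bits.

(b) Reversibility and nonnegativity of the spectrum follow from (2), because each $L_\alpha$ is self-adjoint and $0\preceq L_\alpha\preceq I$. Irreducibility was proved in Section 2.4.

(c) Add Lemma 2.2 to the sum of Lemma 2.3 over all $\alpha$. The terms $s_{\alpha,v}$ cancel, and (3) gives

$$
\|Lf\|^2\ \ge\ \frac12\sum_{\alpha,v}s_v\,\mathbb E\,Y_{\alpha,v}\ \ge\ \frac s2\,\langle f,Lf\rangle .
$$

Taking $f$ to be an eigenfunction shows that every nonzero eigenvalue of $L$ is at least $s/2$. By irreducibility, the kernel of $L$ consists of the constant functions. Part (c) now follows from (2). ∎

It remains to bound the cost of one round of Algorithm 1. Step 2 takes expected time $\widetilde O(tN)=\widetilde O(k^2N^2/s)$. Step 4 takes time $2^{O(N)}\mathrm{poly}(t)$ in exact arithmetic.

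The slack $s$ is a positive rational with denominator at most $2^N$, so $t\le(C+2)2^{O(N)}$. The cost of step 4 is thus at most $2^{C_0N}\mathrm{poly}(C)$, where $C_0$ does not depend on $C$. This step is reached with probability $2\cdot2^{-CN}$. For $C>C_0$ its expected cost is $O(1)$, which completes the proof of Theorem 1.1.

## 3 Bottleneck for achieving nearly linear time

Theorem 1.1 locates the threshold for weighted colorings to within one color. It falls short of the bounding chain algorithms in two respects.

First, it is slower. The sampler of [BC20] takes $\widetilde O(n\Delta^2)$ time, whereas our bound is at least quadratic in $n$. The extra factor comes from $\log(1/\min_\chi\mu(\chi))$ and from the exponentially small error needed in step 4. Removing it would require an entropy inequality in place of Lemma 1.2(c), together with a cheaper correction. Both Claim 2.1 and Lemma 2.3 rely on orthogonality, and we have not proved entropy versions of them.

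Second, the correctness of Algorithm 1 uses the bound on the spectral gap. Coupling from the past needs a mixing estimate only to bound its running time.

Our argument also gives no positive gap when $s=0$. At that point the support can be empty, as for $K_{\Delta+1}$ with $\Delta$ colors.
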